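\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\epsilon}

\title{A short proof of the decomposition of global 2-SLE for $\kappa\in(4,8)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng, Liu and Wu showed that a global 2-$\SLE_\kappa$ with $\kappa\in(4,8)$ can be sampled by choosing a boundary hitting point with an explicit density and then running an $\SLE_\kappa(2,2,-4)$ and an $\SLE_\kappa(2,-4)$. We give a short proof that starts from the resampling definition and uses only standard facts about a single SLE curve. The law of the first curve is read off from the two conditional laws by cancelling a Brownian loop term. Its joint law with the hitting point then follows from Girsanov's theorem, in the coordinate where that point is at infinity. Uniqueness of global 2-SLE is obtained along the way.
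\end{abstract}

\section{Introduction}

Schramm--Loewner evolution (SLE) describes an interface of a critical planar model between two boundary points. When the boundary condition changes at four points there are two interfaces, and each should be an SLE in the domain left by the other. A pair of curves with this property is called a global 2-SLE. For $\kappa\in(4,8)$ the curves touch the boundary and may touch each other. Feng, Liu and Wu~\cite{FLW} found that the law of the pair becomes explicit after conditioning on one boundary hitting point; see Theorem~\ref{thm:main}. The purpose of this article is to give a simpler proof of their theorem.

\subsection{Global 2-SLE}

A quad $(\Omega;x_1,x_2,x_3,x_4)$ is a simply connected domain with locally connected boundary and four distinct boundary points in counterclockwise order. We write $(xy)$ and $[xy]$ for the open and closed counterclockwise boundary arcs from $x$ to $y$. We consider pairs of non-crossing curves in $\overline\Omega$ such that $\eta_1$ runs from $x_2$ to $x_1$ and avoids $[x_3x_4]$, while $\eta_2$ runs from $x_3$ to $x_4$ and avoids $[x_1x_2]$. Let $\Omega^R$ be the component of $\Omega\setminus\eta_1$ adjacent to $[x_3x_4]$, and let $\Omega^L$ be the component of $\Omega\setminus\eta_2$ adjacent to $[x_1x_2]$.

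\begin{definition}\label{def:2SLE}
A random pair $(\eta_1,\eta_2)$ as above is a global 2-$\SLE_\kappa$ if, given $\eta_2$, the curve $\eta_1$ is an $\SLE_\kappa$ in $\Omega^L$ from $x_2$ to $x_1$ and, given $\eta_1$, the curve $\eta_2$ is an $\SLE_\kappa$ in $\Omega^R$ from $x_3$ to $x_4$.
\end{definition}

For $\kappa\in(4,8)$, such a pair exists and its law is unique by \cite[Theorem~A.1]{MSW} and \cite[Proposition~6.10]{Wu}. See \cite{BPW,Zhan24,FLPW} for more than two curves. We use none of these existence or uniqueness results.

\subsection{Decomposition of global 2-SLE for $\kappa\in(4,8)$}

\begin{theorem}[{\cite[Theorem~1.2]{FLW}}]\label{thm:main}
Let $\kappa\in(4,8)$ and let $(\eta_1,\eta_2)$ be a global 2-$\SLE_\kappa$ in a quad $(\Omega;x_1,x_2,x_3,x_4)$. For $j=1,2$, let $\tau_j$ be the time at which $\eta_j$ first meets $(x_4x_1)$, and put $U_j=\eta_j(\tau_j)$.
\begin{itemize}
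\item If $\psi:\Omega\to\HH$ is conformal and $\psi(x_1)=\infty$, then $\psi(U_2)$ has density
\[
r(u)=\frac{\prod_{j=2}^4(u-\psi(x_j))^{-4/\kappa}}{\int_{\psi(x_4)}^\infty\prod_{j=2}^4(v-\psi(x_j))^{-4/\kappa}\,\ud v},\qquad u>\psi(x_4).
\]
\item Conditionally on $U_2$, the curve $\eta_1$ is an $\SLE_\kappa(2,2,-4)$ in $\Omega$ from $x_2$ to $x_1$ with force points $(x_3,x_4,U_2)$.
\item Conditionally on $(U_2,\eta_1)$, the curve $\eta_2[0,\tau_2]$ is an $\SLE_\kappa(2,-4)$ in $\Omega^R$ from $x_3$ to $U_1$ with force points $(x_4,U_2)$, stopped on meeting $(x_4x_1)$. Conditionally on $\eta_1$ and $\eta_2[0,\tau_2]$, the rest of $\eta_2$ is an $\SLE_\kappa$ from $U_2$ to $x_4$ in the component of $\Omega\setminus\eta_2[0,\tau_2]$ adjacent to $x_4$.
\end{itemize}
\end{theorem}

The proof in \cite{FLW} builds a pair by this recipe and matches it with the description of global 2-SLE in \cite[Proposition~6.10]{Wu}. Its main step, \cite[Lemma~3.3]{FLW}, proves the uniform integrability of a martingale observable and finds its terminal value. At the terminal time all the force points collide with the driving function, so the observable is an indeterminate form. It is split into five factors, which are controlled by Poisson kernel bounds and a lemma on boundary limits, and Dub\'edat's hitting lemma \cite[Lemma~15]{Dub} completes the argument. This method is extended to $N$ curves in \cite{FLPW}.

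\paragraph{Outline and strategy.}
Section~\ref{sec:pre} recalls the facts about one curve that we use: changes of coordinate and of weights, the law of a boundary hitting point, and boundary perturbation. The proof, in Section~\ref{sec:proof}, has two steps.

The first step finds the law of $\eta_1$, originally derived in \cite{Wu}, directly from Definition~\ref{def:2SLE}. On disjoint pairs the two conditional laws contain the same Brownian loop term, and it cancels. This implies uniqueness without a Markov chain argument. The symmetry of the loop term is familiar from \cite{KL,Dub}, and Xie~\cite{Xie} recently used the same term to test an unknown law against SLE curves in another uniqueness problem. Recovering a joint law from ratios of its conditional laws is an idea of Brook~\cite{Brook}.

The second step uses the observable of \cite{FLW}, but in the coordinate where $U_2$ is at infinity. There the observable is not singular at the terminal time, so its terminal value is obtained by substitution. The only estimate left is a comparison with Bessel processes.

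\section{Preliminaries}\label{sec:pre}

Throughout, $\kappa\in(4,8)$ and $h=(6-\kappa)/(2\kappa)$.

\paragraph{Poisson kernel.}
For points $x,y$ on analytic parts of $\partial D$, the boundary Poisson kernel is $H(D;x,y)=|\xi'(x)\xi'(y)|\,|\xi(x)-\xi(y)|^{-2}$, where $\xi:D\to\HH$ is any conformal map that keeps $x$ and $y$ finite.

\paragraph{Loewner chains and SLE.}
We write $W_t$ for the driving function of a Loewner chain in $\HH$ and $g_t$ for its maps, so that $\partial_tg_t=2/(g_t-W_t)$. Recall that $\SLE_\kappa$ is a continuous curve~\cite{RS} with the domain Markov property. The $\SLE_\kappa(\rho)$ process targeted at $\infty$, with force points $v_1,\dots,v_n\in\R$ and weights $\rho=(\rho_1,\dots,\rho_n)$, is driven by
\[
\ud W_t=\sqrt\kappa\,\ud B_t+\sum_j\frac{\rho_j\,\ud t}{W_t-V^j_t},\qquad V_t^j=g_t(v_j),
\]
until a force point is swallowed. We go beyond that time only when all force points are swallowed at once and $\sum_j\rho_j=0$; the process then continues as an $\SLE_\kappa$. We use two results of Schramm and Wilson.
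\begin{itemize}
\item \emph{Change of coordinate} \cite[Theorem~3]{SW}. Regard the target as a marked point of weight $\kappa-6-\sum_j\rho_j$. Up to time change, a M\"obius automorphism of $\HH$ maps the process to the one with the image points and the same weights, where the point sent to $\infty$ contributes no drift. This holds until two marked points are separated or one is hit.
\item \emph{Change of weights} \cite[Theorem~6]{SW}. Put
\[
Z_t^\rho=\prod_jg_t'(v_j)^{\rho_j(\rho_j+4-\kappa)/(4\kappa)}|W_t-V_t^j|^{\rho_j/\kappa}\prod_{i<j}|V_t^i-V_t^j|^{\rho_i\rho_j/(2\kappa)}.
\]
Under $\SLE_\kappa(\rho)$, the ratio $L=Z^{\rho'}/Z^\rho$ satisfies
\[
\ud L_t=\frac{L_t}{\sqrt\kappa}\sum_j\frac{\rho_j'-\rho_j}{W_t-V_t^j}\,\ud B_t .
\]
Let $S$ be a bounded stopping time, at most the first swallowing time, before which this sum is bounded by a constant. By Girsanov's theorem, weighting by $L_S/L_0$ gives $\SLE_\kappa(\rho')$ up to time $S$.
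\end{itemize}

\paragraph{Hitting point of one curve.}
For an $\SLE_\kappa$ from $0$ to $\infty$, the reciprocal of the leftmost visited point of $[1,\infty)$ has the $\mathrm{Beta}(1-4/\kappa,8/\kappa-1)$ law \cite[Lemma~6.6]{RS}. In particular, an $\SLE_\kappa$ has a positive chance of avoiding any closed boundary arc that does not contain its starting point or target. After a M\"obius map and a reflection, the Beta law says that an $\SLE_\kappa$ in $\HH$ from $a$ to $b>a$ first meets $(b,\infty)$ at a point with density
\begin{equation}\label{eq:p}
p(a,b;u)=C_\kappa^{-1}(b-a)^{8/\kappa-1}(u-a)^{-4/\kappa}(u-b)^{-4/\kappa},\qquad u>b,
\end{equation}
where $C_\kappa=B(1-4/\kappa,8/\kappa-1)$. The effect of conditioning on this point is also known (see \cite{Dub,Zhan10}); we include the proof.

\begin{lemma}\label{lem:one}
Let $\gamma$ be an $\SLE_\kappa$ in $\HH$ from $a$ to $b>a$, and let $T$ be the time at which it first meets $(b,\infty)$. Given $\gamma(T)=u$, the curve $\gamma[0,T]$ is an $\SLE_\kappa(2,-4)$ from $a$ to $\infty$ with force points $(b,u)$, stopped on meeting $(b,\infty)$.
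\end{lemma}

\begin{proof}
Up to time $T$, the curve is an $\SLE_\kappa(\kappa-6)$ targeted at $\infty$ with force point $b$. The times $S_n=n\wedge\inf\{t:g_t(b)-W_t\le1/n\}$ are smaller than $T$ and increase to $T$. By the domain Markov property, the conditional density of $\gamma(T)$ given $\gamma[0,S_n]$ is $N_{S_n}(u)$, where
\[
N_t(u)=g_t'(u)\,p(W_t,g_t(b);g_t(u))=C_\kappa^{-1}Z_t^{(2,-4)}/Z_t^{(\kappa-6,0)}
\]
with force points $(b,u)$. By Bayes' formula, conditioning on $\gamma(T)=u$ weights the law of $\gamma[0,S_n]$ by $N_{S_n}(u)/N_0(u)$, for almost every $u$. This is the change of weights to $\SLE_\kappa(2,-4)$. Let $n\to\infty$.
\end{proof}

\paragraph{Boundary perturbation.}
Let $\mu(K,K')$ be the Brownian loop measure of the loops in $\HH$ that meet both $K$ and $K'$. It is finite when $K$ is compact and at positive distance from $K'$. Write $\PP(D;x,y)$ for the law of $\SLE_\kappa$ in $D$ from $x$ to $y$. Let $x,y\in\R$, and let $D\subset\HH$ be a simply connected domain that agrees with $\HH$ near the segment between $x$ and $y$. On the set of curves $\gamma$ at positive distance from $\HH\setminus D$, we have
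\begin{equation}\label{eq:restr}
\PP(D;x,y)(\ud\gamma)=\left(\frac{H(\HH;x,y)}{H(D;x,y)}\right)^{h}e^{\lambda\mu(\gamma,\HH\setminus D)}\,\PP(\HH;x,y)(\ud\gamma),
\end{equation}
where $\lambda=\lambda(\kappa)$ is a constant whose value we do not need. This is the restriction formula of \cite[Section~5]{LSW}; for $\kappa\in(4,8)$ see \cite[Lemma~2.3]{BPW}.

\section{Decomposition of global 2-SLE}\label{sec:proof}

By conformal invariance, we take $\Omega=\HH$, $\psi=\mathrm{id}$ and $(x_1,x_2,x_3,x_4)=(\infty,y_0,y_1,y_2)$. Let $\PP$ be the law of $\SLE_\kappa$ from $y_0$ to $\infty$. For $u>y_2$, let $\PP^u$ be the law of $\SLE_\kappa(2,2,-4)$ from $y_0$ to $\infty$ with force points $(y_1,y_2,u)$, and put
\[
f(u)=\prod_{0\le i<j\le2}(y_j-y_i)^{2/\kappa}\prod_{j=0}^2(u-y_j)^{-4/\kappa}.
\]

For a curve $\gamma$ from $y_0$ to $\infty$ that avoids $[y_1,y_2]$, define $\Omega^R$ and $U_1$ as for $\eta_1$. Choose a conformal map $\xi:\Omega^R\to\HH$ with $\xi(U_1)=\infty$ and put
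\begin{equation}\label{eq:wp}
w(\gamma)=H(\Omega^R;y_1,y_2)^h,\qquad p_\gamma(u)=\xi'(u)\,p(\xi(y_1),\xi(y_2);\xi(u))\quad\text{for }y_2<u<U_1.
\end{equation}
Set $p_\gamma(u)=0$ for $u\ge U_1$, and set $w(\gamma)=p_\gamma(u)=0$ if $\gamma$ meets $[y_1,y_2]$. By \eqref{eq:p}, the conditional density of $U_2$ given $\eta_1$ is $p_{\eta_1}$.

\begin{proposition}\label{prop:marginal}
For any global 2-$\SLE_\kappa$, the law of $\eta_1$ is $c\,w(\gamma)\,\PP(\ud\gamma)$ for some $c\in(0,\infty)$.
\end{proposition}

\begin{proposition}\label{prop:identity}
For every $u>y_2$, we have $C_\kappa\,w(\gamma)\,p_\gamma(u)\,\PP(\ud\gamma)=f(u)\,\PP^u(\ud\gamma)$.
\end{proposition}

We prove these in Sections~\ref{sec:marginal} and~\ref{sec:identity}, and deduce the theorem in Section~\ref{sec:end}.

\subsection{Proof of Proposition~\ref{prop:marginal}}\label{sec:marginal}

\begin{proof}
A M\"obius map changes $w$ only by a constant factor, so in this proof we take $x_1<x_2<x_3<x_4$ finite. Let $\QQ$ be the law of the pair and let $\QQ_1,\QQ_2$ be its marginals. Put $\PP_1=\PP(\HH;x_2,x_1)$, $\PP_2=\PP(\HH;x_3,x_4)$, and
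\[
w_1(\gamma_1)=\left(\frac{H(\Omega^R;x_3,x_4)}{H(\HH;x_3,x_4)}\right)^h,\qquad
w_2(\gamma_2)=\left(\frac{H(\Omega^L;x_1,x_2)}{H(\HH;x_1,x_2)}\right)^h .
\]
For $0<\eps<x_3-x_2$, let $K_\eps$ be the closed $\eps$-neighborhood of $[x_3,x_4]$ in $\overline\HH$, and consider the events
\[
A_\eps=\{\gamma_1\cap K_\eps=\emptyset\},\qquad B_\eps=\{\gamma_2\subset K_\eps\}.
\]
An $\SLE_\kappa$ from $x_3$ to $x_4$ in the interior of $K_\eps$ avoids the closure of the arc $\partial K_\eps\cap\HH$ with positive probability. Hence $\PP_2[B_\eps]>0$ by \eqref{eq:restr}.

Let $(\gamma_1,\gamma_2)\in A_\eps\times B_\eps$. Then $\gamma_2$ is at positive distance from $\HH\setminus\Omega^R$, and $\gamma_1$ is at positive distance from $\HH\setminus\Omega^L$. A loop that meets $\gamma_2$ leaves $\Omega^R$ exactly when it meets $\gamma_1$, and symmetrically, so
\[
\mu(\gamma_2,\HH\setminus\Omega^R)=\mu(\gamma_1,\gamma_2)=\mu(\gamma_1,\HH\setminus\Omega^L)<\infty .
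\]
Apply \eqref{eq:restr} to each of the two conditional laws in Definition~\ref{def:2SLE}. On $A_\eps\times B_\eps$ we get
\[
\frac{\QQ_1(\ud\gamma_1)}{w_1(\gamma_1)}\,\PP_2(\ud\gamma_2)
=e^{-\lambda\mu(\gamma_1,\gamma_2)}\,\QQ(\ud\gamma_1,\ud\gamma_2)
=\PP_1(\ud\gamma_1)\,\frac{\QQ_2(\ud\gamma_2)}{w_2(\gamma_2)} .
\]
Integrating over $\gamma_2\in B_\eps$ and dividing by $\PP_2[B_\eps]$ gives $\QQ_1=c_\eps w_1\PP_1$ on $A_\eps$, for some $c_\eps\in[0,\infty]$. As $\eps\downarrow0$, the events $A_\eps$ increase to $\{\gamma_1\cap[x_3,x_4]=\emptyset\}$, which has full $\QQ_1$-measure. Once $\QQ_1[A_\eps]>0$, the constant $c_\eps$ lies in $(0,\infty)$ and cannot change as $\eps$ decreases. This proves the proposition.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:identity}}\label{sec:identity}

Fix $u>y_2$ and send it to infinity by $\varphi(z)=1/(u-z)$. Then $\varphi(\infty)=0$, and the points $v_j=\varphi(y_j)$ satisfy $0<v_0<v_1<v_2$. In this subsection $g_t$ and $W_t$ refer to $\varphi(\gamma)$, parameterized by half-plane capacity. By the change of coordinate, this curve starts from $v_0$, has force points $(0,v_1,v_2)$, and is
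\[
\text{an }\SLE_\kappa(\kappa-6,0,0)\text{ under }\PP,\qquad\text{an }\SLE_\kappa(\kappa-6,2,2)\text{ under }\PP^u .
\]
This holds up to the first time $\tau$ at which $0$ or $v_1$ is swallowed. For $t<\tau$ and $j=1,2$, put
\[
X^j_t=g_t(v_j)-W_t>0,\qquad Y_t=W_t-g_t(0)>0,
\]
and define
\[
E=\Big\{\tau<\infty,\ \inf_{t<\tau}X^1_t>0\Big\},\qquad T_n=\tau\wedge n\wedge\inf\{t:X_t^1\le1/n\}.
\]
The events $\{T_n=\tau\}$ increase to $E$, and on $E$ we have $Y_t\to0$ as $t\uparrow\tau$. In the original coordinate, $E$ is the event that $\gamma$ first meets $[y_1,\infty)$ at a point of $(u,\infty)$. Under $\PP$ it is therefore the event $\{w(\gamma)p_\gamma(u)>0\}$, and on it $\tau$ is the time at which $\gamma$ reaches $U_1$.

\begin{lemma}\label{lem:E}
We have $\PP^u[E]=1$.
\end{lemma}

\begin{proof}
Under $\PP^u$, for $t<\tau$,
\[
\ud Y=\sqrt\kappa\,\ud B+\Big(\frac{\kappa-4}{Y}-\frac2{X^1}-\frac2{X^2}\Big)\ud t,\qquad
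\ud X^1=-\sqrt\kappa\,\ud B+\Big(\frac4{X^1}+\frac2{X^2}-\frac{\kappa-6}{Y}\Big)\ud t .
\]
Thus $Y/\sqrt\kappa$ lies below a Bessel process of dimension $3-8/\kappa<2$, and $\tau<\infty$ almost surely.

Next, $X^1+Y=g_t(v_1)-g_t(0)$ is increasing, so $Y\ge v_1-X^1$. Since $\kappa/2<4$, there is $\eps>0$ such that the drift of $X^1$ is at least $\kappa/(2X^1)$ whenever $X^1\le\eps$. This is the drift of $\sqrt\kappa$ times a two-dimensional Bessel process, and the usual argument shows that $X^1$ stays away from $0$. Indeed, take a smooth nonincreasing function $F$ that equals $-\log x$ near $0$ and vanishes on $[\eps,\infty)$. The drift of $F(X^1)$ is at most $C=\frac\kappa2\sup_x(F''(x)+F'(x)/x)<\infty$. For $n$ large, optional stopping gives
\[
\PP^u\big[X^1\text{ reaches }1/n\text{ before time }t\wedge\tau\big]\le\frac{F(X^1_0)+Ct}{\log n}.
\]
Let $n\to\infty$ and then $t\to\infty$.
\end{proof}

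\begin{proof}[Proof of Proposition~\ref{prop:identity}]
Write $\Phi_t=g_t\circ\varphi$ and
\begin{equation}\label{eq:M}
M_t=\big(\Phi_t'(y_1)\Phi_t'(y_2)\big)^h\,(X_t^2-X_t^1)^{2/\kappa}\prod_{j=1,2}(X_t^j)^{2/\kappa}(X_t^j+Y_t)^{-2h}.
\end{equation}
This is a constant multiple of $Z_t^{(\kappa-6,2,2)}/Z_t^{(\kappa-6,0,0)}$. Since $X^2>X^1\ge1/n$ before $T_n$, the change of weights shows that $\PP$ weighted by $M_{T_n}/M_0$ is $\PP^u$ up to time $T_n$. Restrict to $\{T_n=\tau\}$, let $n\to\infty$, and use Lemma~\ref{lem:E}. We obtain
\begin{equation}\label{eq:RN}
\one_E\,M_\tau\,\PP=M_0\,\PP^u
\end{equation}
for curves stopped at $\tau$. On $E$, the points $y_1,y_2,u$ are cut off from $\infty$ together at time $\tau$, and their weights add up to zero. The curve then continues as an $\SLE_\kappa$ under both laws, so \eqref{eq:RN} holds for whole curves. It remains to evaluate $M_0$ and $M_\tau$.

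At time $0$ we have $\Phi_0'(y_j)=v_j^2$, $X_0^j+Y_0=v_j$ and $v_j-v_i=(y_j-y_i)v_iv_j$. Hence
\[
M_0=\prod_{0\le i<j\le2}(v_j-v_i)^{2/\kappa}=f(u).
\]

On $E$, every factor of \eqref{eq:M} is continuous and positive up to and including time $\tau$. The map $\Phi_\tau$ sends $\Omega^R$ onto $\HH$, with $U_1$ going to $W_\tau$. Setting $Y_\tau=0$ in \eqref{eq:M} gives
\[
M_\tau=w(\gamma)\,(X_\tau^2-X_\tau^1)^{8/\kappa-1}(X_\tau^1X_\tau^2)^{1-4/\kappa}.
\]
Now take $\xi=1/(W_\tau-\Phi_\tau)$ in \eqref{eq:wp}. Then $\xi(y_j)=-1/X_\tau^j$. Since $g_\tau(z)=z+o(1)$ at infinity, we also have $\xi(u)=0$ and $\xi'(u)=1$. By \eqref{eq:p},
\[
C_\kappa\,p_\gamma(u)=\Big(\frac1{X_\tau^1}-\frac1{X_\tau^2}\Big)^{8/\kappa-1}(X_\tau^1X_\tau^2)^{4/\kappa}
=(X_\tau^2-X_\tau^1)^{8/\kappa-1}(X_\tau^1X_\tau^2)^{1-4/\kappa}.
\]
So $\one_EM_\tau=C_\kappa w(\gamma)p_\gamma(u)$, and \eqref{eq:RN} is the claimed identity.
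\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

\begin{proof}
By Propositions~\ref{prop:marginal} and~\ref{prop:identity}, the joint law of $(\eta_1,U_2)$ is
\[
c\,w(\gamma)\,p_\gamma(u)\,\PP(\ud\gamma)\,\ud u=\frac{c}{C_\kappa}\,f(u)\,\ud u\;\PP^u(\ud\gamma).
\]
Each $\PP^u$ is a probability measure, and $f$ is proportional to $r$. Hence $U_2$ has density $r$ and, given $U_2=u$, the law of $\eta_1$ is $\PP^u$. This proves the first two items.

Given $\eta_1$, the curve $\xi(\eta_2)$ is an $\SLE_\kappa$ in $\HH$ from $\xi(y_1)$ to $\xi(y_2)$, and it first meets $(\xi(y_2),\infty)$ at $\xi(U_2)$. Since $\xi(U_1)=\infty$, Lemma~\ref{lem:one} gives the stated law of $\eta_2[0,\tau_2]$ given $(U_2,\eta_1)$.

Finally, condition on $\eta_1$ and $\eta_2[0,\tau_2]$. By the domain Markov property, the rest of $\eta_2$ is an $\SLE_\kappa$ from $U_2$ to $y_2$ in the component $D$ of $\Omega^R\setminus\eta_2[0,\tau_2]$ adjacent to $y_2$. The curve $\eta_2[0,\tau_2]$ joins $y_1$ to $U_2$ in $\Omega^R$, so $\partial D\subset\eta_2[0,\tau_2]\cup[y_1,U_2]$. Therefore $D$ is also the component of $\HH\setminus\eta_2[0,\tau_2]$ adjacent to $y_2$. This proves the third item.
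\end{proof}

{\small
\begin{thebibliography}{FLPW24}

\bibitem[BPW21]{BPW}
V.~Beffara, E.~Peltola and H.~Wu.
On the uniqueness of global multiple SLEs.
\emph{Ann. Probab.} 49(1):400--434, 2021.

\bibitem[Bro64]{Brook}
D.~Brook.
On the distinction between the conditional probability and the joint probability approaches in the specification of nearest-neighbour systems.
\emph{Biometrika} 51:481--483, 1964.

\bibitem[Dub09]{Dub}
J.~Dub\'edat.
Duality of Schramm--Loewner evolutions.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42(5):697--724, 2009.

\bibitem[FLPW24]{FLPW}
Y.~Feng, M.~Liu, E.~Peltola and H.~Wu.
Multiple SLEs for $\kappa\in(0,8)$: Coulomb gas integrals and pure partition functions.
arXiv:2406.06522, 2024.

\bibitem[FLW23]{FLW}
Y.~Feng, M.~Liu and H.~Wu.
Decomposition of global 2-SLE for $\kappa\in(4,8)$ and an application to critical FK-Ising model.
arXiv:2310.10234, 2023.

\bibitem[KL07]{KL}
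M.~J. Kozdron and G.~F. Lawler.
The configurational measure on mutually avoiding SLE paths.
\emph{Fields Inst. Commun.} 50:199--224, 2007.

\bibitem[LSW03]{LSW}
G.~F. Lawler, O.~Schramm and W.~Werner.
Conformal restriction: the chordal case.
\emph{J. Amer. Math. Soc.} 16(4):917--955, 2003.

\bibitem[MSW20]{MSW}
J.~Miller, S.~Sheffield and W.~Werner.
Non-simple SLE curves are not determined by their range.
\emph{J. Eur. Math. Soc.} 22(3):669--716, 2020.

\bibitem[RS05]{RS}
S.~Rohde and O.~Schramm.
Basic properties of SLE.
\emph{Ann. of Math.} 161(2):883--924, 2005.

\bibitem[SW05]{SW}
O.~Schramm and D.~B. Wilson.
SLE coordinate changes.
\emph{New York J. Math.} 11:659--669, 2005.

\bibitem[Wu20]{Wu}
H.~Wu.
Hypergeometric SLE: conformal Markov characterization and applications.
\emph{Comm. Math. Phys.} 374(2):433--484, 2020.

\bibitem[Xie26]{Xie}
Z.~Xie.
Uniqueness of generalized conformal restriction measures.
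arXiv:2611.13809, 2026.

\bibitem[Zha08]{Zhan10}
D.~Zhan.
Duality of chordal SLE, II.
arXiv:0803.2223, 2008.

\bibitem[Zha23]{Zhan24}
D.~Zhan.
Existence and uniqueness of nonsimple multiple SLE.
arXiv:2308.13886, 2023.

\end{thebibliography}
}

\end{document}
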